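\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\rH}{\mathrm H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\title{Optimal stabilization rates for voltage-actuated\\ piezoelectric beams with magnetic effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A piezoelectric beam with magnetic effects carries two families of waves and has a single voltage input. Morris and \"Ozer showed that it is exponentially stabilizable only for special rational ratios of the two wave speeds. Here the best possible decay rate is determined, up to constants, for every ratio. No control that keeps the energy within a fixed multiple of its initial value can improve on this rate. The rate is attained by a passive, time-invariant current feedback on compatible data, and on all regular data if a start-up phase of fixed length is added. The exact rate under a constant gain is also found for every ratio. For badly approximable ratios the optimal energy decay is $t^{-2}$, while a constant gain gives $t^{-1}$. For the exponentially stabilizable ratios the passive feedback stops the beam in finite time. A gain proportional to $1/t$ attains the optimal power without any knowledge of the arithmetic of the ratio.
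\end{abstract}

\section{Introduction}

A piezoelectric beam is actuated by a voltage across its electrodes, and the current through the electrodes is the most convenient quantity to measure. If the magnetic energy is neglected, the stretching motion obeys one wave equation and boundary damping stabilizes it exponentially. Morris and \"Ozer \cite{MO} kept the magnetic energy and obtained, for $0<x<L$ and $t>0$,
\begin{equation}\label{beam}
\begin{cases}
\rho\ddot v-\alpha v_{xx}+\gamma\beta p_{xx}=0,\qquad \mu\ddot p-\beta p_{xx}+\gamma\beta v_{xx}=0,\\
v(0)=p(0)=\alpha v_x(L)-\gamma\beta p_x(L)=0,\\
\beta p_x(L)-\gamma\beta v_x(L)=-V(t)/h .
\end{cases}
\end{equation}
Here $v$ is the longitudinal displacement, $p$ is the charge and $V$ is the voltage. The constants are positive and $\alpha=\alpha_1+\gamma^2\beta$ with $\alpha_1>0$. The output is the scaled current $y=-\dot p(L)/h$.

The system has two wave speeds $1/\zeta_1<1/\zeta_2$, and its behavior depends on $\theta=\zeta_2/\zeta_1$. The main result of \cite{MO} distinguishes three cases. If $\theta$ is a ratio of two odd integers, the feedback $V=-ky$, $k>0$, is not strongly stabilizing. If $\theta$ is any other rational, it is exponentially stabilizing. If $\theta$ is irrational, it is strongly stabilizing, but no admissible feedback gives exponential stability.

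Later work on the irrational case has concentrated on a constant gain. \"Ozer \cite{O} proved polynomial decay for \eqref{beam} under Diophantine conditions. Related estimates for strings, based on the resolvent criteria of \cite{BT,RSS}, appear in \cite{CPSST,RS}. The sharpest results known to us are those of Arora, Schwenninger, Vukusic and Waurick \cite{ASVW}, for a closely related system with two speeds. They show that the energy of classical solutions decays like $t^{-1}$ for badly approximable ratios, that at most a logarithmic factor is lost for almost every ratio, and that the rate is never $o(t^{-1})$. They also show that the positive increase hypothesis of \cite{RSS} fails for almost every ratio. Exponential decay can be restored by a second actuator \cite{OAE,RF}, and rapid stabilization of related systems is possible in norms weighted by Diophantine factors \cite{BS}. Observer-based controllers that stabilize boundary control systems polynomially are constructed in \cite{FP}. These results leave open how fast the physical energy can be removed through the one voltage input.

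This question is answered here for every $\theta$. For odd $q\ge1$ and $t\geq 0$ define
\begin{equation}\label{defQ}
\delta_q=\dist(q\theta,2\Z+1),\qquad
Q(t)=\min\{q\ge1\text{ odd}:\ t\delta_q\le 1\},\qquad
S(t)=\sup_{q\ge 1\text{ odd}}\frac{e^{-t\delta_q^2}}{q},
\end{equation}
with $\min\emptyset=\infty$ and $1/\infty=0$. For data with $r$ additional derivatives, the optimal decay rate of the energy norm is $Q(t)^{-r}$, up to constant factors in the value and in the time. The lower bound (Theorem \ref{barrier}) covers all controls with bounded overshoot, whether linear, nonlinear or open-loop. The upper bound is attained by current feedback (Theorems \ref{passive} and \ref{full}). For $r=1$ a constant gain gives exactly $S(t)$, in the same sense (Theorem \ref{constant}). Since $S(t)\ge e^{-1}/Q(\sqrt t)$, a constant gain needs at least the square of the optimal time. Finally, the gain $a/(t+t_0)$ recovers the optimal power (Theorem \ref{vanishing}).

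The reason for the square is overdamping. When two frequencies differ by a small amount $d$, one combination of the two modes is not reached by the voltage. It turns into the other combination at a rate of order $d$. A fixed resistor suppresses that other combination so strongly that the rate drops to $d^2$. The controller constructed below restores the rate $d$ for all pairs at once.

Several ideas used here are borrowed. Tuned passive shunts for piezoelectric damping go back to \cite{HF}. The description of passive loads by spectral measures belongs to the theory of Krein and de Branges \cite{dB}; the part that is needed is proved below. Time-dependent damping as a cure for overdamping appears in \cite{GGH}, and damping of order $1/t$ underlies accelerated gradient methods \cite{SBC}. The main new step is Lemma \ref{smooth}, which widens each resonance of the closed loop to its optimal width and preserves passivity.

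Section \ref{s2} puts the model into modal form. Section \ref{s3} associates a passive feedback with each member of a class of weights. The optimal rate is established in Section \ref{s4}, and Section \ref{s5} treats constant and vanishing gains. Two technical lemmas are proved in the appendix.

The letters $c,C$ denote positive constants that may change from line to line. In Theorems \ref{barrier}--\ref{full} they are uniform on compact sets of material parameters, so they do not depend on the arithmetic of $\theta$. Hats denote Laplace transforms. The \emph{spectrum} of a function is the support of its Fourier transform, and $PW_a$ is the subspace of $L^2(\R)$ with spectrum in $[-a,a]$.

\section{Modal form of the beam model}\label{s2}

The state $\vp=(v,p,\dot v,\dot p)$ lies in the complex space $\rH=(H^1_L)^2\times(L^2(0,L))^2$, where $H^1_L=\{u\in H^1(0,L):u(0)=0\}$. The squared norm is twice the energy:
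\[
\|\vp\|^2=\int_0^L\rho|\dot v|^2+\mu|\dot p|^2+\alpha_1|v_x|^2+\beta|\gamma v_x-p_x|^2\,dx .
\]
Let $\mathbf M=\operatorname{diag}(\rho,\mu)$ and $\mathbf C=\left(\begin{smallmatrix}\alpha&-\gamma\beta\\-\gamma\beta&\beta\end{smallmatrix}\right)$. Choose real vectors $\mathbf f_1,\mathbf f_2$ with $\mathbf M\mathbf f_j=\zeta_j^2\mathbf C\mathbf f_j$ that are orthonormal with respect to $\mathbf M$. Since $\gamma\neq0$, the numbers $\zeta_1>\zeta_2>0$ are distinct and the second entry of each $\mathbf f_j$ is nonzero. Fix the signs so that $c_j=-(\mathbf f_j)_2/h>0$. Writing $(v,p)^{\rm T}=u_1\mathbf f_1+u_2\mathbf f_2$ turns \eqref{beam} into
\begin{equation}\label{strings}
\ddot u_j=\zeta_j^{-2}u_{j,xx},\quad u_j(0)=0,\quad \zeta_j^{-2}u_{j,x}(L)=c_jV,\qquad y=c_1\dot u_1(L)+c_2\dot u_2(L).
\end{equation}
Put
\[
\ell_j=L\zeta_j,\quad \ell=\ell_1+\ell_2,\quad b_j=c_j/\sqrt L,\quad b=(b_1^2+b_2^2)^{1/2},\quad g_j=b_j^2\ell_j,\quad
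\Lambda_j=\frac{\pi}{2\ell_j}(2\Z+1).
\]
Let $\Lambda$ be the disjoint union of $\Lambda_1$ and $\Lambda_2$, and set $b_\lambda=b_j$ for $\lambda\in\Lambda_j$. For $0<\lambda\in\Lambda_j$ let $u_\lambda$ be the coefficient of $u_j$ along $\pm\sqrt{2/L}\,\sin(\zeta_j\lambda x)$, with the sign that makes this function positive at $x=L$. The coordinates $\vp_{\pm\lambda}=(\dot u_\lambda\pm i\lambda u_\lambda)/\sqrt2$ identify $\rH$ isometrically with $\ell^2(\Lambda)$, whose standard basis is denoted by $e_\lambda$. In these coordinates
\begin{equation}\label{modal}
\dot\vp_\lambda=i\lambda\vp_\lambda+b_\lambda V,\qquad y=B^*\vp=\sum_\lambda b_\lambda\vp_\lambda .
\end{equation}
In sums over $\Lambda$ the terms $\lambda$ and $-\lambda$ are grouped together.

The free generator is $\cA=\operatorname{diag}(i\lambda)$. Let $\rH_r$ be the space with norm $\|\vp\|_r=\||\cA|^r\vp\|$, so that $\rH_1=\Dom(\cA)$. Let $\cA_k$ be the generator for the feedback $V=-ky$, and give $\Dom(\cA_k)$ its graph norm. For integers $N\ge1$ put
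\[
\cD_N=\{\vp\in \rH_N:\ B^*\cA^j\vp=0\text{ for }0\le j<N\}.
\]
For each $k>0$, $\cD_1$ is the kernel of $B^*$ in $\Dom(\cA_k)$. It consists of the regular states with zero voltage and zero current, which are the states compatible with a controller at rest.

The system is well-posed \cite{MO}. If $\vp^0\in\rH$ and $V\in L^2_{\rm loc}$, then $\vp$ is continuous in $\rH$, $y\in L^2_{\rm loc}$, and
\begin{equation}\label{energy}
\|\vp(t)\|^2=\|\vp^0\|^2+2\Re\int_0^tV\bar y\,d\tau .
\end{equation}
Solving \eqref{strings} by Laplace transform gives the transfer function
\[
G(s)=g_1\tanh\ell_1s+g_2\tanh\ell_2s=\sum_\lambda\frac{b_\lambda^2}{s-i\lambda}.
\]
Thus $y=y^0+\cG V$, where, with $V(t)=0$ for $t<0$,
\begin{equation}\label{io}
y^0(t)=\sum_\lambda b_\lambda\vp^0_\lambda e^{i\lambda t},\qquad
\cG V(t)=\sum_{j=1}^2g_j\Big(V(t)+2\sum_{n\ge1}(-1)^nV(t-2n\ell_j)\Big).
\end{equation}
In particular, $\cG$ has norm at most $CT$ on $L^2(0,T)$ for $T\ge1$. For $\sigma=\Re s>0$,
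\begin{equation}\label{ReG}
\Re G(s)=\sigma\sum_\lambda\frac{b_\lambda^2}{|s-i\lambda|^2}\ge g_1\tanh \ell_1\sigma .
\end{equation}

For $\lambda\in\Lambda_1$ and $\lambda'\in\Lambda_2$ define the unit vector
\[
z_{\lambda,\lambda'}=(b_2e_\lambda-b_1e_{\lambda'})/b\in\cD_1 .
\]
The voltage cancels in the equation for this component. By \eqref{modal}, for every control,
\begin{equation}\label{hidden}
\frac{d}{dt}\langle\vp,z_{\lambda,\lambda'}\rangle=i\lambda\langle\vp,z_{\lambda,\lambda'}\rangle+i(\lambda-\lambda')\frac{b_1}{b}\vp_{\lambda'} .
\end{equation}
The gaps are related to \eqref{defQ} by
\begin{equation}\label{gap}
\dist(\lambda,\Lambda_2)=\frac{\pi\delta_q}{2\ell_2}\qquad\text{for }\lambda=\pm\frac{q\pi}{2\ell_1}.
\end{equation}
Note that $Q$ is nondecreasing and $Q(t)=1$ for $t\le1$. It is also convenient to measure the gaps by
\[
D(\xi)=(\cos^2\ell_1\xi+\cos^2\ell_2\xi)^{1/2},
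\]
which is even and has Lipschitz constant at most $\ell$.

\begin{lemma}\label{arith}
For each $\xi\in\R$ there is an odd $q\ge1$ with $q\le C_1(1+|\xi|)$ and $\delta_q\le C_1D(\xi)$. Here $C_1$ depends only on $\ell_1$.
\end{lemma}
\begin{proof}
Let $\xi\ge0$, and let $\lambda=q\pi/(2\ell_1)>0$ be a point of $\Lambda_1$ nearest to $\xi$. Then $|\xi-\lambda|\le\frac{\pi}{2\ell_1}|\cos\ell_1\xi|$. Also
$\delta_q\le\sin(\pi\delta_q/2)=|\cos\ell_2\lambda|\le|\cos\ell_2\xi|+\ell_1|\xi-\lambda|$.
\end{proof}

From now on, except in Theorem \ref{barrier}, \emph{$\theta$ is not a ratio of two odd integers}. Equivalently, $\Lambda_1\cap\Lambda_2=\emptyset$, or $D>0$ on $\R$. In the excluded case \eqref{hidden} shows that no control stabilizes the beam.

\section{Passive feedback and spectral weights}\label{s3}

\begin{definition}
A \emph{passive feedback} is a law $\hat V=-K\hat y$, where $K$ is analytic with $\Re K\ge0$ on $\Re s>0$, is real for real $s$, and is bounded on each half-plane $\Re s\ge\sigma>0$.
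\end{definition}

On each such half-plane $|1+KG|\ge \Re G/|G|$ is bounded away from zero. The closed loop is therefore well-posed, and
\begin{equation}\label{loop}
\hat V=-U\hat y^0,\qquad U=\frac{K}{1+KG}.
\end{equation}

Define
\[
P(\omega)=\cos\ell_1\omega\cos\ell_2\omega,\qquad R(\omega)=g_1\sin\ell_1\omega\cos\ell_2\omega+g_2\cos\ell_1\omega\sin\ell_2\omega,
\]
so that $G(i\omega)=iR(\omega)/P(\omega)$. To each state associate the entire function
\[
F_\vp(\omega)=P(\omega)\sum_\lambda\frac{b_\lambda\vp_\lambda}{\omega-\lambda},\qquad F_\lambda=F_{e_\lambda}.
\]
The functions $\cos(\ell_j\omega)/(\omega-\lambda)$, $\lambda\in\Lambda_j$, are orthogonal in $PW_{\ell_j}$ and have equal norms. Hence
\begin{equation}\label{PW}
F_\vp\in PW_\ell,\qquad\|F_\vp\|_{L^2(\R)}\le C\|\vp\| .
\end{equation}
For $\vp\in\rH_1$ we have $\omega F_\vp=(B^*\vp)P-iF_{\cA\vp}$. It follows that
\begin{equation}\label{mult}
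\omega^NF_\vp(\omega)=(-i)^NF_{\cA^N\vp}(\omega)\qquad(\vp\in\cD_N).
\end{equation}

\begin{definition}
A \emph{spectral weight} is an even measurable function $m$ on $\R$, bounded below by a positive constant, such that $\int|F_\vp|^2m\,d\omega=\|\vp\|^2$ for all $\vp\in\rH$. Equivalently, the $F_\lambda$ are orthonormal in $L^2(m\,d\omega)$.
\end{definition}

\begin{lemma}\label{static}
For $k>0$ let $Z_k=P+ikR$ and $m_k=k/(\pi(P^2+k^2R^2))$. Then, with constants depending on $k$:
\begin{enumerate}
\item[(i)] $|Z_k(\xi)|\ge cD(\xi)^2$ for $\xi\in\R$;
\item[(ii)] $m_k$ is a spectral weight;
\item[(iii)] $\int_ID^2m_k\,d\xi\le C$ for every interval $I$ of length one.
\end{enumerate}
\end{lemma}
\begin{proof}
See the appendix.
\end{proof}

\begin{theorem}\label{rep}
For every spectral weight $m$ there is a passive feedback whose closed-loop solutions satisfy
\begin{equation}\label{repf}
\langle\vp(t),\psi\rangle=\int_\R e^{i\omega t}F_{\vp^0}(\omega)\overline{F_\psi(\omega)}\,m(\omega)\,d\omega\qquad(t\ge0,\ \vp^0,\psi\in\rH).
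\end{equation}
In particular $\|\vp(t)\|\le\|\vp^0\|$. The feedback is
\begin{equation}\label{defK}
K=\frac1{1/U-G},\qquad U(s)=\int_\R\frac{s\,P(\omega)^2m(\omega)}{s^2+\omega^2}\,d\omega .
\end{equation}
For $m=m_k$ it is the constant gain $K=k$.
\end{theorem}

\begin{proof}
Put $\varrho=P^2m$ and $\sigma=\Re s>0$. Since $F_\lambda\in L^2(m)$, the function $\varrho/(1+\omega^2)$ is integrable. So $U$ is analytic and $\Re U(s)=\sigma\int\varrho\,|s-i\omega|^{-2}d\omega>0$.

Consider the identity
\begin{equation}\label{pf}
\frac{s-i\lambda}{(s-i\omega)(\omega-\lambda)}=\frac1{\omega-\lambda}+\frac{i}{s-i\omega}.
\end{equation}
The even part in $\omega$ of the right side is $\lambda/(\omega^2-\lambda^2)+is/(s^2+\omega^2)$. Moreover $\int\varrho/(\omega^2-\lambda^2)\,d\omega=0$, because $F_\lambda$ and $F_{-\lambda}$ are orthogonal. Integrating \eqref{pf} against $\varrho$ therefore gives
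\begin{equation}\label{coef}
\int\frac{\varrho(\omega)\,d\omega}{(s-i\omega)(\omega-\lambda)}=\frac{iU(s)}{s-i\lambda}.
\end{equation}

We first show that $K$ is a passive feedback. The function $\Phi_s(\omega)=P(\omega)/(s-i\omega)$ has squared norm $\Re U(s)/\sigma$ in $L^2(m)$. By \eqref{coef} its coefficient along $F_\lambda$ is $ib_\lambda U(s)/(s-i\lambda)$. Let $\Delta$ be its distance in $L^2(m)$ from the subspace $\{F_\vp:\vp\in\rH\}$. Pythagoras' theorem and \eqref{ReG} give
\begin{equation}\label{bessel}
\Re\big(1/U(s)-G(s)\big)=\sigma\Delta^2/|U(s)|^2\ge0 .
\end{equation}
In particular $1/|U|\ge\Re G\ge g_1\tanh\ell_1\sigma$.

Next, $\Phi_s(\omega)=\int f(t)e^{i\omega t}dt$, where $f(t)=\cosh(\ell_1s)\cosh(\ell_2s)e^{-st}$ for $t>\ell$. Since every $F_\vp$ lies in $PW_\ell$, Plancherel's theorem gives
\[
\sigma\Delta^2\ge 2\pi\sigma(\inf m)\int_\ell^\infty|f|^2dt\ge\frac{\pi}{16}(\inf m)(1-e^{-2\sigma\ell_2})^4 .
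\]
Thus the left side of \eqref{bessel} has a positive lower bound on each half-plane $\Re s\ge\sigma_0>0$. So $K$ is a passive feedback, and $K/(1+KG)=U$.

Now take $\vp^0=e_{\lambda'}$ and $\psi=e_\lambda$. By \eqref{modal} and \eqref{loop}, the Laplace transform of the left side of \eqref{repf} is
\[
\frac{\langle e_{\lambda'},e_\lambda\rangle}{s-i\lambda}-\frac{b_\lambda b_{\lambda'}U(s)}{(s-i\lambda)(s-i\lambda')}.
\]
The transform of the right side is $b_\lambda b_{\lambda'}\int\varrho\,[(s-i\omega)(\omega-\lambda)(\omega-\lambda')]^{-1}d\omega$. To see that the two agree, integrate \eqref{pf} against $\varrho/(\omega-\lambda')$ and use orthonormality and \eqref{coef}. Both sides of \eqref{repf} are bounded sesquilinear forms, so \eqref{repf} holds in general.

Finally, $k/(1+kG)$ is bounded and analytic on $\Re s>0$ and is real for real $s$. Its real part at $s=i\omega$ is $\pi P^2m_k$. By the Poisson formula it equals the function $U$ of the weight $m_k$, so $K=k$ in this case.
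\end{proof}

\section{Optimal stabilizability}\label{s4}

We begin with the limit that applies to every control.

\begin{theorem}\label{barrier}
Let $\theta$ be arbitrary and $C_0=\sqrt2\,\pi/\ell_2$. Let $M\ge1$ and $t>0$ satisfy $Q(C_0Mt)<\infty$. Then there is a real, nonzero $\vp^0\in\cD_1$, belonging to every $\rH_r$, with the following property. If a control $V\in L^2(0,t)$ keeps $\|\vp(\tau)\|\le M\|\vp^0\|$ for $0\le\tau\le t$, then
\[
\|\vp(t)\|\ge c_r\,Q(C_0Mt)^{-r}\|\vp^0\|_r\qquad\text{for every }r>0 .
\]
\end{theorem}
\begin{proof}
Let $q=Q(C_0Mt)$ and $\lambda=q\pi/(2\ell_1)$, and let $\lambda'>0$ be a nearest point of $\Lambda_2$. By \eqref{gap}, $|\lambda-\lambda'|\le(2\sqrt2Mt)^{-1}$. The state $\vp^0=z_{\lambda,\lambda'}+z_{-\lambda,-\lambda'}$ is real, with $\|\vp^0\|=\sqrt2$ and $\|\vp^0\|_r\le C_rq^r$. Multiplying \eqref{hidden} by $e^{-i\lambda\tau}$ and integrating gives
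\[
\|\vp(t)\|\ge|\langle\vp(t),z_{\lambda,\lambda'}\rangle|\ge1-\sqrt2\,Mt\,|\lambda-\lambda'|\ge\tfrac12 .\qedhere
\]
\end{proof}

By the uniform boundedness principle, every well-posed linear feedback that stabilizes $\rH$ strongly has a finite overshoot $M$. So the theorem applies to all such feedbacks.

To reach this limit, we spread the mass of $m_1$ at each frequency $\xi$ over a width proportional to $D(\xi)$. Fix an even Schwartz function $\kappa\ge0$ with spectrum in $[-1,1]$, $\int\kappa=1$ and $\kappa(0)>0$. Fix a real even Schwartz function $J$ with spectrum in $[-3\ell,3\ell]$ whose Fourier transform equals $1$ on $[-2\ell,2\ell]$. For $0<\eps\le\min(1/2,1/(2\ell))$ put
\[
\kappa_\xi(\omega)=\frac1{\eps D(\xi)}\,\kappa\Big(\frac{\omega}{\eps D(\xi)}\Big),
\]
and define
\begin{equation}\label{defw}
w(\omega)=\int\kappa_\xi(\omega-\xi)\,m_1(\xi)\,d\xi,\qquad
\tilde w(\omega)=\int(J-J*\kappa_\xi)(\omega-\xi)\,m_1(\xi)\,d\xi .
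\end{equation}

\begin{lemma}\label{smooth}
If $\eps$ is sufficiently small, then $m=w+\tilde w$ is a spectral weight and $w\le2m$.
\end{lemma}
\begin{proof}
Both functions in \eqref{defw} are even. Since $\kappa$ is even and $\eps D\le1$, Taylor's formula gives
\[
|(J-J*\kappa_\xi)(u)|\le(\eps D(\xi))^2\int v^2\kappa(v)\sup_{|v'|\le|v|}|J''(u+v')|\,dv\le\frac{C\eps^2D(\xi)^2}{1+u^2}.
\]
By Lemma \ref{static}(iii), the integral defining $\tilde w$ converges absolutely, and the integral of the absolute value is at most $C\eps^2$, uniformly in $\omega$.

Choose $\eta\in(0,1]$ so that $\kappa\ge\kappa(0)/2$ on $[-2\eta,2\eta]$. If $|\xi-\omega|\le\eta\eps D(\omega)$, then $\frac12D(\omega)\le D(\xi)\le\frac32D(\omega)$, and so $\kappa_\xi(\omega-\xi)\ge\kappa(0)/(3\eps D(\omega))$. Hence
\[
w(\omega)\ge\tfrac23\,\eta\,\kappa(0)\inf m_1>0 .
\]
This bound does not depend on $\eps$. For small $\eps$ we therefore have $|\tilde w|\le w/2$, and $m\ge w/2$ is bounded below.

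Let $f=|F_\vp|^2$. By \eqref{PW}, $f$ is integrable with spectrum in $[-2\ell,2\ell]$, so $f*J=f$. The theorems of Fubini and Tonelli give
\[
\int f\tilde w\,d\omega=\int\big(f(\xi)-(f*\kappa_\xi)(\xi)\big)m_1(\xi)\,d\xi,\qquad
\int fw\,d\omega=\int(f*\kappa_\xi)(\xi)\,m_1(\xi)\,d\xi .
\]
The first integral converges absolutely and $\int fm_1=\|\vp\|^2$, so the second is finite. Adding them gives $\int fm=\|\vp\|^2$.
\end{proof}

\begin{theorem}\label{passive}
Let $K$ be the passive feedback \eqref{defK} for the weight of Lemma \ref{smooth}. Then $\|\vp(t)\|\le\|\vp^0\|$ for all $\vp^0\in\rH$. There is $c>0$ such that, for every integer $N\ge1$,
\[
\|\vp(t)\|\le C_N\,Q(ct)^{-N}\|\vp^0\|_N\qquad(t\ge0,\ \vp^0\in\cD_N).
\]
If $Q(ct)=\infty$, then $\vp(t)=0$ for all $\vp^0\in\rH$.
\end{theorem}
\begin{proof}
The first assertion is part of Theorem \ref{rep}. Take $c=\min(\eps/(2C_1),1/(5\ell))$, with $C_1$ from Lemma \ref{arith}. If $t\le5\ell$, then $Q(ct)=1$ and there is nothing more to prove. Let $t>5\ell$.

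The function $f=F_{\vp^0}\overline{F_\psi}$ is integrable with spectrum in $[-2\ell,2\ell]$. Hence $\int e^{i\omega t}fg\,d\omega=0$ whenever $g$ is a Schwartz function with spectrum in $[-a,a]$ and $t>2\ell+a$. Insert \eqref{defw} into \eqref{repf} and integrate in $\omega$ first. The contribution of $\tilde w$ vanishes. In the contribution of $w$, every $\xi$ with $1/(\eps D(\xi))\le t/2$ drops out. So $m$ can be replaced in \eqref{repf} by
\[
w_t(\omega)=\int_{\Omega_t}\kappa_\xi(\omega-\xi)\,m_1(\xi)\,d\xi,\qquad\Omega_t=\{\xi:\ D(\xi)<2/(\eps t)\}.
\]
Since $0\le w_t\le2m$, the Cauchy--Schwarz inequality and the supremum over $\|\psi\|=1$ give
\begin{equation}\label{key}
\|\vp(t)\|^2\le2\int|F_{\vp^0}|^2w_t\,d\omega .
\end{equation}

By Lemma \ref{arith}, $Q(ct)\le C_1(1+|\xi|)$ for every $\xi\in\Omega_t$. If $Q(ct)=\infty$, then $\Omega_t$ is empty and $\vp(t)=0$. Otherwise put $W=Q(ct)/(2C_1)$. If $W\le1$, the estimate follows from $\|\vp(t)\|\le\|\vp^0\|$. If $W>1$, then $|\xi|\ge W$ on $\Omega_t$.

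In this last case, \eqref{mult} gives
\[
\int_{|\omega|\ge W/2}|F_{\vp^0}|^2w_t\,d\omega\le2(2/W)^{2N}\int|F_{\cA^N\vp^0}|^2m\,d\omega=2(2/W)^{2N}\|\vp^0\|_N^2 .
\]
For $|\omega|<W/2$ use the bound $\kappa_\xi(u)\le C_ND(\xi)^2|u|^{-2N-1}$ and Lemma \ref{static}(iii):
\[
w_t(\omega)\le C_N\int_{|\xi|\ge W}\frac{D(\xi)^2m_1(\xi)}{|\xi|^{2N+1}}\,d\xi\le C_NW^{-2N}.
\]
By \eqref{PW}, this range contributes at most $C_NW^{-2N}\|\vp^0\|^2$ to \eqref{key}.
\end{proof}

A start-up phase removes the compatibility conditions. The resulting feedback is optimal in all the spaces $\rH_r$ at once.

\begin{theorem}\label{full}
There is a linear causal current feedback such that $\|\vp(t)\|\le C\|\vp^0\|$ for all $\vp^0\in\rH$ and, for every real $r>0$,
\[
\|\vp(t)\|\le C_r\,Q(ct)^{-r}\|\vp^0\|_r\qquad(t\ge0,\ \vp^0\in\rH_r).
\]
From time $T_1=3\ell+2\ell_2$ on, it is the passive feedback of Theorem \ref{passive}, started from rest.
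\end{theorem}
\begin{proof}
Let $\chi$ be a real smooth function, equal to $1$ near $3\ell$ and supported in $|t-3\ell|<\min(\ell_2,\ell_1-\ell_2)$. On $[0,T_1]$ set
\[
V(t)=\chi(t)\,y^0(t+2\ell_2)/(2g_2).
\]
This is a causal feedback. Indeed, $V=0$ and $y=y^0$ on $[0,2\ell]$. The later values of $y^0$ are determined by these measurements through the relation
\[
y^0(t)+y^0(t-2\ell_1)+y^0(t-2\ell_2)+y^0(t-2\ell)=0,
\]
which holds because $e^{2i\lambda\ell_j}=-1$ on $\Lambda_j$. Since $\|V\|_{L^2(0,T_1)}\le C\|\vp^0\|$, we have $\|\vp(t)\|\le C\|\vp^0\|$ on $[0,T_1]$, and hence for all $t$.

Let $\vp^0\in\rH_N$. Then $V$ has compact support in $(0,T_1)$ and $\|V\|_{H^N}\le C_N\|\vp^0\|_N$. Integration by parts in the solution of \eqref{modal} gives $\|\vp(T_1)\|_N\le C_N\|\vp^0\|_N$. For $t<T_1$ close to $T_1$ we have $V(t)=0$, and only one delayed term in \eqref{io} survives:
\[
y(t)=y^0(t)-2g_2V(t-2\ell_2)=0 .
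\]
Therefore $B^*\cA^j\vp(T_1)=0$ for $j<N$, that is, $\vp(T_1)\in\cD_N$. Theorem \ref{passive} now gives the estimate for $r=N$, after $c$ is decreased to absorb the delay $T_1$. It also gives $\vp(t)=0$ when $Q(ct)=\infty$.

For general $r$ choose $N\ge r$ and split $\vp^0$ into its parts with $|\lambda|\le Q(ct)$ and $|\lambda|>Q(ct)$. Apply the $\rH_N$ estimate to the first part and the $\rH$ estimate to the second.
\end{proof}

\begin{corollary}\label{rates}
\begin{enumerate}
\item[(i)] Let $\theta=\tilde p/\tilde q$ in lowest terms, with $\tilde p+\tilde q$ odd. The passive feedback brings every state in $\rH$ to rest by time $C\tilde q$. No controls with overshoot $M$ bring all states to rest by time $\tilde q/(C_0M)$.
\item[(ii)] Suppose that $\nu\geq1$ and $\dist(n\theta,\Z)\ge cn^{-\nu}$ for all $n\ge1$. Then, for $t\ge1$,
\[
ct^{1/\nu}\le Q(t)\le Ct^{\nu},\qquad ct^{-\nu/2}\le S(t)\le Ct^{-1/(2\nu)} .
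\]
For data in $\rH_1$ the optimal energy decay is therefore $t^{-2}$ if $\theta$ is badly approximable. It is $t^{-2+o(1)}$ for almost every $\theta$ and for every algebraic irrational $\theta$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) If $q$ and $q'$ are odd, then $q\tilde p-q'\tilde q$ is odd. In a solution of $q\tilde p-q'\tilde q=1$ one of $q,q'$ is automatically odd, and adding a suitable multiple of $(\tilde q,\tilde p)$ makes both odd and positive. Hence $\min_q\delta_q=1/\tilde q$, and $Q(t)=\infty$ exactly when $t>\tilde q$. Apply Theorems \ref{passive} and \ref{barrier}.

(ii) The lower bound on $Q$ and the upper bound on $S$ follow from $\delta_q\ge cq^{-\nu}$. Let $n$ be the first continued fraction denominator of $\theta$ with $n\ge3t$. The hypothesis, applied to the preceding denominator, gives $n\le Ct^\nu$. Modulo one, the points $j\theta$ with $1\le j\le n$ lie within $1/n$ of $n$ distinct multiples of $1/n$. So one of them is within $3/(2n)$ of $(\theta+1)/2$ modulo one. Then $\delta_{2j-1}\le3/n\le1/t$, and $Q(t)\le2n$. The lower bound on $S$ follows from $S(t)\ge e^{-1}/Q(\sqrt t)$.

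Badly approximable numbers are those that allow $\nu=1$. Every $\nu>1$ is allowed for almost all $\theta$ by the Borel--Cantelli lemma, and for algebraic irrationals by Roth's theorem.
\end{proof}

\section{Constant and vanishing gains}\label{s5}

The representation \eqref{repf} also gives the exact rate for the feedback of \cite{MO}. No Diophantine condition or positive increase hypothesis is needed.

\begin{theorem}\label{constant}
For each $k>0$ there are $c,C>0$ such that, for all $t\ge0$,
\[
c\,S(Ct)\le\sup_{0\ne\vp^0\in\cD_1}\frac{\|e^{\cA_kt}\vp^0\|}{\|\vp^0\|_1}
\qquad\text{and}\qquad
\|e^{\cA_kt}\vp^0\|\le C\,S(ct)\,\|\vp^0\|_{\Dom(\cA_k)}
\]
for all $\vp^0\in\Dom(\cA_k)$.
\end{theorem}
\begin{proof}
\emph{Upper bound on $\cD_1$.} In \eqref{repf} we have $m_k(\omega)=k/(\pi Z_k(\omega)Z_k(-\omega))$, and $\overline{F_\psi}$ extends to the entire function $\overline{F_\psi(\bar\omega)}$. The derivative $Z_k'$ is bounded on $|\operatorname{Im}\omega|\le1$. By Lemma \ref{static}(i) there is $\eta\in(0,1/2]$ such that
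\[
|m_k(\xi+iu)|\le4m_k(\xi)\qquad\text{for }0\le u\le\eta D(\xi)^2 .
\]
Move the contour to $\omega(\xi)=\xi+i\eta D(\xi)^2$. The vertical segments at $\xi=\pm n\pi/\ell_1$ contribute nothing in the limit, because $D\ge1$ there and functions in $PW_\ell$ tend to zero uniformly in the strip. Thus
\[
|\langle\vp(t),\psi\rangle|\le C\int e^{-\eta tD(\xi)^2}\,|F_{\vp^0}(\omega(\xi))|\,|F_\psi(\overline{\omega(\xi)})|\,m_k(\xi)\,d\xi .
\]
Since $D^4m_k$ is bounded, every $\psi\in\rH$ satisfies
\[
\int|F_\psi(\xi\pm i\eta D^2)|^2m_k\,d\xi\le2\int|F_\psi|^2m_k\,d\xi+C\int\sup_{|u|\le1}|F_\psi'(\xi+iu)|^2d\xi\le C\|\psi\|^2 .
\]
The last step uses Sobolev's inequality in $u$, Plancherel's theorem and \eqref{PW}. By \eqref{mult},
\[
(1+|\xi|)\,|F_{\vp^0}(\omega(\xi))|\le|F_{\vp^0}(\omega(\xi))|+|F_{\cA\vp^0}(\omega(\xi))| .
\]
The Cauchy--Schwarz inequality and Lemma \ref{arith} now give
\[
\|\vp(t)\|\le C\sup_\xi\frac{e^{-\eta tD(\xi)^2}}{1+|\xi|}\,\|\vp^0\|_1\le C\,S(ct)\|\vp^0\|_1 .
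\]

\emph{Upper bound on $\Dom(\cA_k)$.} The function $Z_k$ has a zero. Otherwise Hadamard's theorem, boundedness on $\R$ and $Z_k(0)=1$ would give $Z_k=e^{ia\omega}$ with $a$ real. Then $P=\cos a\omega$, which contradicts $2P=\cos\ell\omega+\cos(\ell_1-\ell_2)\omega$.

Any zero $\omega_*$ is non-real, so $s_*=i\omega_*$ satisfies $G(s_*)=-1/k$. In particular $\Re s_*<0$. The vector $\vp^*=(b_\lambda/(s_*-i\lambda))_\lambda$ is an eigenvector of $\cA_k$ with eigenvalue $s_*$ and $B^*\vp^*=-1/k$. Hence $\Dom(\cA_k)$ is the topological direct sum of $\cD_1$ and $\mathbb C\vp^*$. Since $e^{t\Re s_*}\le e^{-ct\delta_1^2}\le S(ct)$ for small $c$, the upper bound follows.

\emph{Lower bound.} For any zero $\omega_*$, the functional $\Xi(\vp)=\sum b_\lambda\vp_\lambda/(s_*-i\lambda)$ is bounded on $\rH$. Along classical solutions, \eqref{modal} gives
\[
\tfrac{d}{dt}\,\Xi(\vp)=s_*\Xi(\vp)-(1+kG(s_*))\,y=s_*\Xi(\vp).
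\]
Write $d=|\lambda-\lambda'|$, $u=|\omega_*-\lambda|$ and $u'=|\omega_*-\lambda'|$. For $\vp^0=z_{\lambda,\lambda'}$ we obtain
\begin{equation}\label{low}
\|\vp(t)\|\ge\frac{|\Xi(z_{\lambda,\lambda'})|}{\|\Xi\|}\,e^{t\Re s_*}=\frac{b_1b_2\,d}{b\,uu'\,\|\Xi\|}\,e^{t\Re s_*}.
\end{equation}
One fixed choice of $\omega_*,\lambda,\lambda'$ shows that the supremum in the theorem is at least $ce^{-Ct}$. This accounts for all terms of $S(Ct)$ with $\delta_q\ge\delta_0$, for any fixed $\delta_0>0$.

Now let $\delta_q<\delta_0$ with $\delta_0$ small. Let $\lambda=q\pi/(2\ell_1)$ and let $\lambda'\in\Lambda_2$ be nearest to it. Between the adjacent poles $\lambda$ and $\lambda'$, the function $R/P=g_1\tan\ell_1\xi+g_2\tan\ell_2\xi$ has a zero $\xi_0$. There $|Z_k(\xi_0)|=|P(\xi_0)|\le\ell_1\ell_2d^2$. From
\[
R'=(g_1\ell_1+g_2\ell_2)P-(g_1\ell_2+g_2\ell_1)\sin\ell_1\xi\,\sin\ell_2\xi
\]
we get $|Z_k'(\xi_0)|\ge k|R'(\xi_0)|\ge c$. As $Z_k''$ is bounded in the strip, Rouch\'e's theorem gives a zero $\omega_*$ with $|\omega_*-\xi_0|\le Cd^2$. Then $u,u'\le2d$, and
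\[
\|\Xi\|\le C(1/u+1/u')\le Cd/(uu').
\]
So \eqref{low} and \eqref{gap} give $\|\vp(t)\|\ge ce^{-Ct\delta_q^2}$, while $\|\vp^0\|_1\le Cq$.
\end{proof}

The controller of Theorem \ref{passive} has memory and requires the exact values of $\ell_1$ and $\ell_2$. We now show that a slowly decreasing resistance already gives the optimal power. Let $\Pi_T$ be the orthogonal projection onto the closed span of the vectors $z_{\lambda,\lambda'}$ with $|\lambda-\lambda'|\le1/T$. For $T>2\ell_1/\pi$ these vectors have disjoint supports.

\begin{lemma}\label{obs}
There are $T_0,c,C>0$, uniform on compact sets of material parameters, such that
\[
\frac1T\int_0^T|y^0|^2dt\ge c\|\vp^0\|^2-C\|\Pi_T\vp^0\|^2\qquad(T\ge T_0,\ \vp^0\in\rH).
\]
\end{lemma}
\begin{proof}
See the appendix.
\end{proof}

\begin{theorem}\label{vanishing}
There is $a_0\ge1$, uniform on compact sets of material parameters, with the following property. Let $a\ge a_0$, $t_0>0$ and
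\[
V(t)=-k(t)y(t),\qquad k(t)=\frac{a}{t+t_0}.
\]
Let $f:[0,\infty)\to(0,\infty)$ be nondecreasing, with $f(t)/t$ nonincreasing and $f\le Q$. Then the energy is nonincreasing, and
\[
\|\vp(t)\|\le\frac{C}{f(t)}\,\|\vp^0\|_{\Dom(\cA_{k(0)})}\qquad(t\ge0,\ \vp^0\in\Dom(\cA_{k(0)})).
\]
In particular, if $\delta_q\ge cq^{-\nu}$ for all odd $q$, with $\nu\ge1$, then the energy is $O(t^{-2/\nu})$.
\end{theorem}
\begin{proof}
By \eqref{io}, the closed-loop equation can be solved uniquely on successive intervals of length $2\ell_2$. By \eqref{energy}, the energy is nonincreasing and $2\int_0^\infty k|y|^2dt\le\|\vp^0\|^2$. Normalize $\|\vp^0\|_{\Dom(\cA_{k(0)})}=1$.

\emph{Regularity.} Let $\tilde\vp$ be a solution for a second positive gain $\tilde k$, with output $\tilde y$. The difference $\vp-\tilde\vp$ has input $-k(y-\tilde y)-(k-\tilde k)\tilde y$. So \eqref{energy} gives
\[
\|\vp(t)-\tilde\vp(t)\|^2-\|\vp(0)-\tilde\vp(0)\|^2\le\int_0^t\frac{(k-\tilde k)^2}{2k}|\tilde y|^2d\tau\le\|\tilde\vp(0)\|^2\sup_{[0,t]}\frac{(k-\tilde k)^2}{4k\tilde k}.
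\]
First take $\tilde k\equiv k(0)$ and $\tilde\vp(0)=\vp^0$, on the interval $[0,\tau]$. Then take $\tilde k=k(\cdot+\tau)$ and $\tilde\vp=\vp(\cdot+\tau)$, on $[0,\infty)$. In both cases the supremum is at most $\tau^2/(4t_0^2)$. The first choice gives $\|\vp(\tau)-\vp^0\|\le C\tau$. The second then gives $\|\vp(t+\tau)-\vp(t)\|\le C\tau$ for all $t$. Thus $\|\dot\vp(t)\|\le C$ almost everywhere.

By \eqref{gap}, each pair that occurs in $\Pi_T$ has $|\lambda|\ge cQ(cT)\ge cf(T)$. Solve \eqref{hidden} for $\langle\vp,z_{\lambda,\lambda'}\rangle$ and sum the squares. This gives
\begin{equation}\label{Pi}
\|\Pi_T\vp(t)\|\le C/f(T)\qquad(T\ge T_0)
\end{equation}
for almost every $t$, and by continuity for every $t$.

\emph{Decay.} Choose $\tau_0\ge0$ with $1/k(\tau_0)\ge\max(T_0,1)$. Put $L_n=1/k(\tau_n)$ and $\tau_{n+1}=\tau_n+L_n$. Then $L_{n+1}=(1+1/a)L_n$, and $1/(2L_n)\le k\le1/L_n$ on $[\tau_n,\tau_{n+1}]$.

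We compare damped and free outputs, as in \cite{AT}. Restart the time at $\tau_n$. The free output from $\vp(\tau_n)$ is $y+\cG(ky)$. Its norm in $L^2(0,L_n)$ is at most $C\|y\|_{L^2(0,L_n)}$, with $C$ independent of $a$ and $t_0$. Write $E_n=\|\vp(\tau_n)\|^2$. Lemma \ref{obs} and \eqref{Pi} give
\[
E_n-E_{n+1}\ge\frac1{L_n}\int_{\tau_n}^{\tau_{n+1}}|y|^2dt\ge c_*E_n-\frac{C}{f(L_n)^2},
\]
where $c_*\in(0,1)$ is independent of $a$, $t_0$ and $f$. Hence $X_n=f(L_n)^2E_n$ satisfies
\[
X_{n+1}\le(1+1/a)^2\big((1-c_*)X_n+C\big).
\]
Choose $a_0\ge1$ with $(1+1/a_0)^2(1-c_*)<1$. Then $X_n$ is bounded. The estimate follows, since the energy is nonincreasing and $\tau_{n+1}\le(a+1)L_n$. For the last assertion take $f(t)=c(1+t)^{1/\nu}$.
\end{proof}

\section{Conclusions}

The three cases of \cite{MO} correspond to three behaviors of the function $Q$. It is bounded for a ratio of odd integers, eventually infinite for the other rationals, and finite but unbounded for irrationals. In each case $Q$ determines the best decay available from the voltage input, and a constant gain falls short of it in the way shown in Table \ref{tab}.

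\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Ratio $\theta$ & Constant gain & Best possible\\ \hline
odd/odd & no decay & no decay\\ \hline
$\tilde p/\tilde q$, $\tilde p+\tilde q$ odd & exponential, no faster & zero after a time of order $\tilde q$\\ \hline
badly approximable & $t^{-1}$ & $t^{-2}$\\ \hline
almost every; algebraic irrational & $t^{-1+o(1)}$ & $t^{-2+o(1)}$\\ \hline
any irrational & $S(t)^2$ & $Q(t)^{-2}$\\ \hline
\end{tabular}
\caption{Worst-case energy decay for data in $\cD_1$, up to constant factors in value and time. The last column is the optimum over controls with bounded overshoot. It is attained by a passive time-invariant feedback.}
\label{tab}
\end{table}

The optimal controller is infinite-dimensional and is tuned to the wave speeds. Its robustness to errors in those speeds has not been studied here, and the constants have not been optimized. The vanishing gain needs no such tuning. It reaches the rates in the third and fourth rows of the last column, and with $t_0=a/k$ it does so on the same class of data $\Dom(\cA_k)$ that is used for a constant gain.

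\appendix
\section{Proofs of Lemmas \ref{static} and \ref{obs}}

\begin{proof}[Proof of Lemma \ref{static}]
(i) Let $u=|\cos\ell_1\xi|$ and $v=|\cos\ell_2\xi|$. By symmetry assume $u\le v$, so that $D^2\le2v^2$. Fix a small $\eta>0$. If $u\ge\eta v$, then $|P|\ge\eta v^2$. Otherwise
\[
|R|\ge v\big(g_1\sqrt{1-\eta^2}-g_2\eta\big)\ge cv^2 .
\]

(ii) The function $m_k$ is even, and it is bounded below because $P$ and $R$ are bounded. The function $U_k=k/(1+kG)$ is bounded and analytic on $\Re s>0$. By (i) it is analytic across the imaginary axis, where $U_k(i\omega)=kP/Z_k$ has real part $\pi P^2m_k$. The Herglotz representation gives, for $\Re s>0$ and $\Re s'>0$,
\[
\frac{U_k(s)+\overline{U_k(s')}}{s+\overline{s'}}=\int\frac{P^2m_k\,d\omega}{(s-i\omega)\overline{(s'-i\omega)}} .
\]
Since $G$ has residue $b_\lambda^2$ at $i\lambda$, we have $U_k(i\lambda)=0$ and $U_k'(i\lambda)=b_\lambda^{-2}$. Put $s=\sigma+i\lambda$ and $s'=\sigma+i\lambda'$, and let $\sigma\downarrow0$. The left side tends to $b_\lambda^{-2}$ if $\lambda=\lambda'$ and to $0$ otherwise. By dominated convergence the right side tends to $(b_\lambda b_{\lambda'})^{-1}\int F_\lambda F_{\lambda'}m_k\,d\omega$.

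(iii) If $\lambda\in\Lambda_1$ and $|\xi-\lambda|\le\pi/(2\ell_1)$, then $|F_\lambda(\xi)|\ge(2b_1\ell_1/\pi)|\cos\ell_2\xi|$. These intervals cover $\R$, and $\int F_\lambda^2m_k=1$. So the integral of $m_k\cos^2\ell_2\xi$ over any unit interval is bounded. The same argument with $\Lambda_2$ treats $m_k\cos^2\ell_1\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{obs}]
Call $\lambda\in\Lambda_1$ and $\lambda'\in\Lambda_2$ a pair if $|\lambda-\lambda'|<d_0=\pi/(2\ell_1)$. This divides $\Lambda$ into pairs and single points, and points in different groups are at least $d_0$ apart. Let $T>1/d_0$.

Choose a smooth $\chi\ge0$, supported in $(0,1)$, with $\int\chi=1$, and put $\tilde\chi(u)=\int\chi(t)e^{iut}dt$. Then $|\tilde\chi(u)|\le C/u^2$, and $|\tilde\chi(u)|\le1-c$ for $|u|\ge1$. We have
\[
\frac1T\int\chi(t/T)\,|y^0(t)|^2dt=\sum_{\lambda,\lambda'}b_\lambda b_{\lambda'}\,\vp^0_\lambda\,\overline{\vp^0_{\lambda'}}\,\tilde\chi\big(T(\lambda-\lambda')\big).
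\]
By Schur's test, the terms that join different groups sum to at most $CT^{-2}\|\vp^0\|^2$ in modulus. A single point contributes $b_\lambda^2|\vp^0_\lambda|^2$. A pair with $T|\lambda-\lambda'|>1$ contributes at least $c(|\vp^0_\lambda|^2+|\vp^0_{\lambda'}|^2)$.

For a pair with $T|\lambda-\lambda'|\le1$, write
\[
(\vp^0_\lambda,\vp^0_{\lambda'})=X(b_1,b_2)/b+Y(b_2,-b_1)/b .
\]
Since $|b_1^2+b_2^2e^{iu}|\ge b_1^2$ for $|u|\le1$, this pair contributes
\[
\int\chi(t)\,\big|b_1\vp^0_\lambda+b_2\vp^0_{\lambda'}e^{i(\lambda'-\lambda)Tt}\big|^2dt\ge c(|X|^2+|Y|^2)-C|Y|^2 .
\]
The numbers $|Y|^2$ sum to $\|\Pi_T\vp^0\|^2$. Add all the contributions, take $T$ large, and use the boundedness of $\chi$.
\end{proof}

\end{document}
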